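\documentclass[reqno]{amsart}

\usepackage{amssymb}
\usepackage{hyperref}

\newcommand{\arxiv}[1]{\href{http://arxiv.org/abs/#1}{arXiv:#1}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\I}{\mathrm{i}}
\newcommand{\E}{\mathrm{e}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cK}{\mathcal{K}}
\newcommand{\sN}{\mathsf{N}}
\newcommand{\la}{\lambda}
\newcommand{\vt}{\vartheta}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\diag}{diag}

\numberwithin{equation}{section}

\begin{document}

\title[Dispersion Estimates Beyond the First Moment]{Dispersion Estimates for One-Dimensional Discrete Schr\"odinger Equations Beyond the First Moment Condition}
\author{Claude}
\date{Autonomous unpublished manuscript}


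\begin{abstract}
The $\ell^1\to\ell^\infty$ decay $t^{-1/3}$ for the one-dimensional discrete Schr\"odinger equation is known for potentials with a finite first moment. We study two larger classes. The first contains all potentials with $|q_n|\le\frac{7}{36}n^{-2}$ and, almost surely, potentials of size $|n|^{-3/2-\varepsilon}$ with random signs. Here the decay always holds, and the constant $\frac7{36}$ is optimal. The second consists of potentials with tails $c_\pm|n|^{-\alpha}$, $\alpha>1$. Here we determine exactly when the decay holds and find the true rate when it fails. The estimates extend to the Klein--Gordon equation.
\end{abstract}

\maketitle

\section{Introduction}

This paper studies the long-time decay for the discrete Schr\"odinger equation
\begin{equation}\label{Schr}
\I\dot u(t)=Hu(t),\qquad H=-\Delta_L+q,
\end{equation}
and for the discrete Klein--Gordon equation
\begin{equation}\label{KG}
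\ddot u(t)=-(H+\mu^2)u(t),\qquad\mu>0,
\end{equation}
on $\Z$, where $(\Delta_Lu)_n=u_{n+1}-2u_n+u_{n-1}$ and $q\in\ell^1$ is real. We write $q\in\ell^1_\sigma$ if $\sum_n(1+|n|)^\sigma|q_n|<\infty$, and $P_c$ for the projection onto the continuous subspace of $H$. An edge $\omega\in\{0,4\}$ of the essential spectrum is a \emph{resonance} if $Hu=\omega u$ has a nonzero bounded solution. This includes the case of an eigenvalue.

Our subject is the estimate
\begin{equation}\label{main}
\|\E^{-\I tH}P_c\|_{\ell^1\to\ell^\infty}=\mathcal O(t^{-1/3}),\quad t\to\infty,
\end{equation}
whose rate is optimal already for $q=0$. Pelinovsky and Stefanov \cite{PS} proved it for non-resonant potentials of order $|n|^{-5-\varepsilon}$. Cuccagna and Tarulli \cite{CT} needed $q\in\ell^1_1$ without resonances and $q\in\ell^1_2$ with resonances. Egorova, Kopylova, and Teschl \cite{EKT} then obtained \eqref{main} for every $q\in\ell^1_1$. The later extensions to Jacobi operators \cite{EHT} and to matrix potentials \cite{BFGN} keep the first moment condition, and to our knowledge it has remained the weakest decay assumption under which \eqref{main} is known.

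Our first result (Theorem~\ref{thmA}) is that \eqref{main} holds, with no spectral assumption, under the following condition.
\begin{itemize}
\item[(A)] $q=p+r$ with real $p\in\ell^1$ and $r\in\ell^1_1$, and for both signs and all large $N$
\begin{equation}\label{condA}
\sup_{\xi\in\R}\Big|\sum_{n\ge N}p_{\pm n}\E^{\I n\xi}\Big|\le\frac CN,\qquad
\Big|\sum_{n\ge N}p_{\pm n}\Big|\le\frac7{36N}.
\end{equation}
\end{itemize}
The constant $C$ is arbitrary, and $p=0$ is the case treated in \cite{EKT}. Condition (A) is satisfied if $\sum_{|n|\ge N}|q_n|=o(1/N)$, and also if
\begin{equation}\label{pointwise}
|q_n|\le\frac{7}{36\,n^2}\quad\text{for large }|n|.
\end{equation}
It holds almost surely if a fixed sequence of order $|n|^{-3/2-\varepsilon}$ is multiplied by independent random signs (Remark~\ref{rem:ex}). The constant $\frac7{36}$ cannot be increased in \eqref{condA} or in \eqref{pointwise}. Moreover, no condition $q\in\ell^1_\sigma$ with $\sigma<1$ implies decay at any power rate (Corollary~\ref{cor:sharp}).

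Our second result (Theorem~\ref{thmB}) concerns power-like tails of any size and sign:
\begin{itemize}
\item[(B)] $q_n=c_\pm|n|^{-\alpha}+r_n$ for $\pm n\ge1$, where $\alpha>1$, $c_\pm\in\R$, and $r\in\ell^1_1$.
\end{itemize}
This class also contains $\ell^1_1$. Put $c_0=\min\{|c_+|,|c_-|\}$ and call $q$ \emph{exceptional} if
\begin{equation}\label{exc}
\alpha=2,\qquad c_+c_->0,\qquad\frac7{36}<c_0<\frac{55}{36},
\end{equation}
and there is a resonance at $0$ (when $c_\pm>0$) or at $4$ (when $c_\pm<0$). We show that under (B) the estimate \eqref{main} holds \emph{if and only if} $q$ is not exceptional. In particular, it always holds for $1<\alpha<2$, although $H$ may then have infinitely many eigenvalues. For exceptional $q$ we prove
\begin{equation}\label{slow}
\|\E^{-\I tH}P_c\|_{\ell^1\to\ell^\infty}=\mathcal O(\eta(t)),\qquad
\eta(t)=\begin{cases}t^{-|1-\sqrt{c_0+1/4}|},&c_0\ne3/4,\\ 1/\log t,&c_0=3/4,\end{cases}
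\end{equation}
together with a matching lower bound for the time average. The long-range case $\alpha\le1$ is not covered.

Whenever \eqref{main} holds, interpolation and \cite[Theorem~1.2]{KT} give the $\ell^{p'}\to\ell^p$ and Strichartz estimates listed in \cite[Sect.~1]{EKT}. So these extend to our potentials as well. The rate $t^{-1/3}$ for \eqref{KG} is obtained in Section~\ref{sec:KG}.

Several related results are known for differential operators. Dispersive estimates with inverse-square tails are proved in \cite{KTT,KoTr,SSS}, and local decay rates depending on the coupling constant and on resonances appear in \cite{Wa}. For slower tails, low-energy asymptotics go back to Yafaev \cite{Ya}. Hoshiya and Taira \cite{HT} recently proved the dispersive estimate on $\R$ for smooth attractive tails by a WKB method, and radial solutions for the repulsive Coulomb potential in $\R^3$ are treated in \cite{BTVZ}. On the lattice a tail which is attractive at one edge is repulsive at the other, so turning points cannot be avoided. For the behavior of the spectral density at the edge for monotone Jacobi coefficients see \cite{KLS,Lu}.

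From \cite{EKT} we take the use of the scattering relations and the van der Corput lemma with amplitudes in the Wiener algebra. We apply that lemma on dyadic intervals $\theta\asymp\la$ of the quasi-momentum, and we allow the Wiener norms to grow as $\la\to0$. Some growth is affordable because the phase is non-degenerate at the edges, which gives $t^{-1/2}$ instead of $t^{-1/3}$. For inverse-square tails the generalized eigenfunctions may grow like $\la^{-1/6}$, and this is the origin of $\frac7{36}=\frac16(1+\frac16)$. The tail sums in \eqref{condA} are those of Hille's non-oscillation criterion \cite{Hi}.

\section{Jost solutions and the propagator}\label{sec:Jost}

Let $\omega=\omega(\theta)=2-2\cos\theta$, $0<\theta<\pi$. For $q\in\ell^1$ the equation $Hy=\omega y$ has unique Jost solutions $f^\pm_n(\theta)=\E^{\pm\I n\theta}+o(1)$, $n\to\pm\infty$. The spectrum is purely absolutely continuous in $(0,4)$ and discrete outside $[0,4]$, so $P_c$ is the spectral projection of $(0,4)$. See \cite[Sect.~3]{EKT}, where $\theta$ has the opposite sign.

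Put $\nabla y_n=y_{n+1}-y_n$ and $W_n(y,z)=y_n\nabla z_n-z_n\nabla y_n$. If $Hy=\omega y$ and $Hz=\omega'z$, then
\begin{equation}\label{Green}
W_n(y,z)-W_{n-1}(y,z)=(\omega-\omega')y_nz_n.
\end{equation}
In particular $W_n(\overline{f^\pm},f^\pm)=\pm2\I\sin\theta$, and the Jost solutions have no zeros. We set
\begin{equation}\label{mD}
m_\pm=\frac{f^\pm_{\pm1}}{f^\pm_0},\qquad D=2+q_0-\omega-m_+-m_-,\qquad\text{so that}\quad\im m_\pm=\frac{\sin\theta}{|f_0^\pm|^2}.
\end{equation}
The transmission coefficient is $T=-2\I\sin\theta/(f_0^+f_0^-D)$. With $\psi^\pm=Tf^\pm$, Stone's formula and the scattering relations give the usual expansion (cf.\ \cite[Sect.~6]{EKT})
\begin{equation}\label{kernel}
[\E^{-\I tH}P_c]_{n,k}=\frac1{2\pi}\sum_\pm\int_0^\pi\E^{-\I t\omega(\theta)}\psi^\pm_n(\theta)\overline{\psi^\pm_k(\theta)}\,d\theta.
\end{equation}

All half-line statements will be made for $n\ge0$, with the abbreviations $f=f^+$, $m=m_+$, $c=c_+$. Their counterparts for $n\le0$ follow by reflection. Let $s$ solve $Hs=\omega s$ with $s_0=0$, $s_1=1$, and put
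\begin{equation}\label{gphi}
g_n=\frac{f_n}{f_0},\qquad\varphi_n=\overline{f_n}-\overline{f_0}\,g_n=-\frac{2\I\sin\theta}{f_0}\,s_n.
\end{equation}
Comparing values at $n=0,1$ we find
\begin{equation}\label{psi}
\psi^+_n=\psi^+_0g_n,\qquad\psi^-_n=\psi^-_0g_n+\varphi_n,\qquad\psi_0^\pm=-\frac{2\I\sin\theta}{f_0^\mp D},
\end{equation}
and hence
\begin{equation}\label{density}
|\psi_0^+|^2+|\psi_0^-|^2=4\sin\theta\,\frac{|\im D|}{|D|^2}.
\end{equation}

Fix a smooth function $\chi$ which equals $1$ on $[0,\pi/3]$, vanishes on $[2\pi/3,\infty)$, and satisfies $\chi(\theta)+\chi(\pi-\theta)=1$ on $[0,\pi]$. The map $y_n\mapsto(-1)^ny_n$ conjugates $H$ to $4-(-\Delta_L-q)$, and (A), (B) are invariant under $q\mapsto-q$. It therefore suffices to estimate \eqref{kernel} with the factor $\chi(\theta)$ inserted, for the potentials $q$ and $-q$. For $\la=1,\frac12,\frac14,\dots$ let
\[
\chi_\la(\theta)=\chi(\theta/\la)-\chi(2\theta/\la),\qquad I_\la=[\pi\la/6,\,2\pi\la/3],
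\]
and let $\cK_\la(t)$ be the operator with kernel \eqref{kernel} and the factor $\chi_\la$ inserted. We have to bound $\sum_\la\|\cK_\la(t)\|_{\ell^1\to\ell^\infty}$.

Constants implied by $\lesssim$ and $\asymp$ are independent of $\la$, $\theta\in I_\la$, $t\ge2$, and the lattice variables. Thus $\sin\theta\asymp\la$ and $\omega\asymp\la^2$. Under (B) we assume $\alpha\le2$, since otherwise $q\in\ell^1_1$. Under (A) we put $\alpha=2$. The length scale attached to $\la$ is
\[
X=\lceil K\la^{-2/\alpha}\rceil\ge K/\la,
\]
where $K\ge1$ is a large constant to be fixed in Section~\ref{sec:reg}. For a scalar or matrix function $F$ on $I_\la$ and $\theta\in I_\la$ define
\[
[F]_\theta=\sup_{\theta'\in I_\la,\ 0<|\theta'-\theta|\le1/X}\frac{|F(\theta')-F(\theta)|}{(X|\theta'-\theta|)^{3/4}},\qquad\|F\|_\theta=|F(\theta)|+[F]_\theta.
\]
This is a Banach algebra norm for functions on $I_\la\cap[\theta-1/X,\theta+1/X]$. If $\|\cdot\|_\infty$ denotes the supremum over $I_\la$, then
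\begin{gather}
\|FG\|_\theta\le\|F\|_\infty\|G\|_\theta+\|F\|_\theta\|G\|_\infty,\label{N1}\\
\|F\|_\theta\lesssim(n/X)^{3/4}\big(\|F\|_\infty+n^{-1}\|F'\|_\infty\big),\qquad n\ge X.\label{N2}
\end{gather}
We call a scalar function $F$ without zeros \emph{tame} if $\|F\|_\theta\lesssim|F(\theta)|$ for all $\theta\in I_\la$. Then $|F(\theta')|\asymp|F(\theta)|$ for $|\theta'-\theta|\le1/X$. Hence products, quotients, and conjugates of tame functions are tame.

\begin{lemma}\label{lem:osc}
Suppose that for every $n\in\Z$ each of $\psi_n^\pm$ can be written on $I_\la$ as $\sum_{j=-1}^1\E^{\I jn\theta}F_j(\theta)$, where
\begin{equation}\label{blam}
\|F_j\|_\theta\le B_n(\theta),\qquad\int_{I_\la}B_n^4\,d\theta\lesssim\la\,b_\la^4 .
\end{equation}
Then $\|\cK_\la(t)\|_{\ell^1\to\ell^\infty}\lesssim b_\la^2(\la X)^{1/2}t^{-1/3}$, and for small $\la$
\begin{equation}\label{piece}
\|\cK_\la(t)\|_{\ell^1\to\ell^\infty}\lesssim b_\la^2\min\big\{\la,\,(\la X/t)^{1/2}\big\}.
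\end{equation}
\end{lemma}

\begin{proof}
The kernel is a sum of boundedly many integrals $\int\E^{-\I t\omega+\I l\theta}G\,d\theta$, where $l\in\Z$, $G=\chi_\la F$, and $\|F\|_\theta\le B:=B_nB_k$. Extend $G$ and $B$ by zero to $[-\pi,\pi]$. Since $\|B\|_{L^2}\lesssim\la^{1/2}b_\la^2$, the bound $b_\la^2\la$ is immediate. For the other bounds we follow the proof of Bernstein's theorem on absolutely convergent Fourier series. As $|\chi_\la'|\lesssim X$,
\[
|G(\theta+h)-G(\theta)|\lesssim(Xh)^{3/4}\big(B(\theta)+B(\theta+h)\big),\qquad0<h\le1/X.
\]
Parseval's identity with $h=1/N$ gives $\sum_{N\le|j|<2N}|\hat G_j|^2\lesssim(X/N)^{3/2}\|B\|^2_{L^2}$ for $N\ge X$. By the Cauchy--Schwarz inequality
\[
\|\hat G\|_{\ell^1}\lesssim\Big(X^{1/2}+\sum_{N=X,2X,4X,\dots}N^{1/2}(X/N)^{3/4}\Big)\|B\|_{L^2}\lesssim(\la X)^{1/2}b_\la^2.
\]
According to \cite[Lemma~5.1]{EKT}, the integral over an interval on which $|\omega^{(j)}|\gtrsim1$, $j\ge2$, is $\mathcal O(t^{-1/j}\|\hat G\|_{\ell^1})$, uniformly in $l$. It remains to note that
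\begin{equation}\label{phase}
\omega''(0)\ne0,\qquad|\omega''|+|\omega'''|>0\quad\text{on }[0,\pi].\qedhere
\end{equation}
\end{proof}

\section{Regularity of the scattering data}\label{sec:reg}

We first normalize the splitting $q=p+r$ on the right half-line, changing $r$ only within $\ell^1_1$. Under (A) we set finitely many $p_n$ equal to zero, so that
\begin{equation}\label{Q}
Q_n:=\sum_{j\ge n}p_j\quad\text{satisfies}\quad|nQ_n|\le\tfrac7{36},\qquad n\ge1.
\end{equation}
Under (B) we take $p_n=p(n)$, where $p(x)=c(x+n_*)^{-\alpha}$ and $n_*\ge1$ is so large that $|p(0)|\le\frac1{10}$. We write $\sN=\left(\begin{smallmatrix}0&0\\1&0\end{smallmatrix}\right)$ and $L(x)=I+x\sN$.

\begin{lemma}\label{lem:ext}
Assume (A) or (B), and let $K$ be large enough. Then for $n\ge X$
\[
\mathbf v_n:=\binom{f_n}{\la^{-1}\nabla f_n}=\E^{\I n\theta}F_{n,+}+\E^{-\I n\theta}F_{n,-},\qquad\|F_{n,\pm}\|_\theta\lesssim1.
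\]
In particular, $\|\mathbf v_X\|_\theta\lesssim1$.
\end{lemma}

\begin{proof}
In this proof the constants do not depend on $K$. Let $\Lambda(\vt)=\diag(\E^{\I\vt},\E^{-\I\vt})$ and
\[
M(\vt)=\begin{pmatrix}1&\la\\-\omega(\vt)/\la&1-\omega(\vt)\end{pmatrix},\qquad
U(\vt)=\begin{pmatrix}1&1\\(\E^{\I\vt}-1)/\la&(\E^{-\I\vt}-1)/\la\end{pmatrix}.
\]
Then $M=U\Lambda U^{-1}$. For $\sin\vt\asymp\vt\asymp\la$ the matrices $U^{\pm1}$ are bounded, and each derivative costs a factor $\la^{-1}$. The equation $Hf=\omega f$ reads
\[
\mathbf v_n=L(q_n/\la)M(\theta)\mathbf v_{n-1}.
\]
In both cases we will transform it into
\begin{equation}\label{Lev}
Z_n=(I+E_n)Z_{n-1},\qquad\sum_{n>X}\|E_n\|_\theta\lesssim1/K.
\end{equation}
For large $K$ this system has the solution $Z_n=(I+E_{n+1})^{-1}(I+E_{n+2})^{-1}\cdots\binom10$, which satisfies $\|Z_n\|_\theta\lesssim1$ and $Z_n\to\binom10$. Undoing the substitutions below then gives a solution asymptotic to $\E^{\I n\theta}$, that is $f$, in the stated form.

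\smallskip\noindent{\it Step i)} Assume (B). For $n\ge X$ we have $|p_n|\lesssim K^{-\alpha}\la^2$. So $\vt_n=\arccos(\cos\theta+p_n/2)$ satisfies $\sin\vt_n\asymp\vt_n\asymp\la$. In this range
\[
|\partial_\theta^i\partial_p^j\arccos(\cos\theta+p/2)|\lesssim\la^{1-i-2j},\qquad i,j\in\{0,1\}.
\]
Put $\Theta_n=n\theta-\sum_{j>n}(\vt_j-\theta)$. Then $\Theta_n-\Theta_{n-1}=\vt_n$ and, since $\alpha>1$,
\[
|\partial_\theta(\Theta_n-n\theta)|\lesssim\la^{-2}X^{1-\alpha}\lesssim X.
\]
Hence $\|\Lambda(\Theta_n-n\theta)\|_\theta\lesssim1$. Substitute $\mathbf v_n=U(\vt_n)\Lambda(\Theta_n)Z_n$. As $L(p_n/\la)M(\theta)=M(\vt_n)$, we get
\[
I+E_n=\Lambda(-\Theta_n)\big[U(\vt_n)^{-1}L(r_n/\la)U(\vt_n)\big]\Lambda(\vt_n)\big[U(\vt_n)^{-1}U(\vt_{n-1})\big]\Lambda(\Theta_{n-1}).
\]
Comparing both brackets with $I$ shows
\[
|E_n|+n^{-1}|\partial_\theta E_n|\lesssim\la^{-1}|r_n|+\la^{-2}|p_n-p_{n-1}|.
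\]
By \eqref{N2} the sum in \eqref{Lev} is $\lesssim(\la X)^{-1}+\la^{-2}X^{-\alpha}\lesssim1/K$.

\smallskip\noindent{\it Step ii)} Assume (A), and write $M=M(\theta)$, $U=U(\theta)$. The vectors $L(Q_{n+1}/\la)\mathbf v_n$ are propagated by
\[
L(r_n/\la)L(Q_n/\la)ML(-Q_n/\la)=L(r_n/\la)\big(M+Q_n\la^{-1}[\sN,M]-\la^{-1}Q_n^2\sN\big).
\]
The matrix $\la^{-1}[\sN,M]=\left(\begin{smallmatrix}-1&0\\ \omega/\la&1\end{smallmatrix}\right)$ is bounded. Being a commutator with $M$, it has zero diagonal in the eigenbasis of $M$. So the substitution $L(Q_{n+1}/\la)\mathbf v_n=U\Lambda(n\theta)Y_n$ yields $Y_n=(I+S_n+R_n)Y_{n-1}$, where
\[
S_n=Q_n\begin{pmatrix}0&\kappa_-\E^{-2\I n\theta}\\ \kappa_+\E^{2\I n\theta}&0\end{pmatrix},\qquad
\|R_n\|_\theta\lesssim\Big(\frac nX\Big)^{3/4}\frac{|r_n|+n^{-2}}\la.
\]
Here $\kappa_\pm$ do not depend on $n$, and $\|\kappa_\pm\|_\theta\lesssim1$.

We remove $S_n$ by a transformation of Harris--Lutz type \cite{HL}. Let $\Gamma_n=\sum_{j>n}S_j$. For $\xi=\pm2\theta$ summation by parts gives
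\[
(\E^{\I\xi}-1)\sum_{j>n}Q_j\E^{\I j\xi}=\sum_{j>n}p_j\E^{\I(j+1)\xi}-Q_{n+1}\E^{\I(n+1)\xi}.
\]
Split the sum on the right into blocks $N<j\le2N$ with $N=n,2n,4n,\dots$. By \eqref{condA} each block is $\mathcal O(1/N)$ for all real $\xi$. Its derivative is therefore $\mathcal O(1)$, by Bernstein's inequality for trigonometric polynomials. Summing \eqref{N2} over the blocks and using $|\E^{\I\xi}-1|\asymp\la$ we obtain
\[
\|\Gamma_n\|_\infty\lesssim\frac1{\la n},\qquad\|\Gamma_n\|_\theta\lesssim\frac1{\la n}\Big(\frac nX\Big)^{3/4}\le\frac1K.
\]
Now $Z_n=(I+\Gamma_n)Y_n$ solves the recursion in \eqref{Lev} with
\[
E_n=\big(\Gamma_nS_n+(I+\Gamma_n)R_n\big)(I+\Gamma_{n-1})^{-1}.
\]
By \eqref{N1} and \eqref{N2}, $E_n$ obeys the same bound as $R_n$. The sum in \eqref{Lev} is thus $\lesssim(\la X)^{-1}\le1/K$.
\end{proof}

We now fix $K$ so that Lemma~\ref{lem:ext} holds on both half-lines and, under (B), $|p(X/2)|<\omega$ on $I_\la$. From here on constants may depend on $K$. The next lemma carries the regularity from $n=X$ to $0\le n\le X$. As in subordinacy theory \cite{JL}, the relevant quantity is a truncated $\ell^2$ norm.

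\begin{lemma}\label{lem:W}
Let $\theta,\theta'\in I_\la$ and $\delta=(X|\theta-\theta'|)^{3/4}\le1$. Put
\[
P=1+X^{-1}\sum_{j=1}^X|f_j(\theta)f_j(\theta')|.
\]
Then for $0\le n\le X$
\begin{equation}\label{diff}
|f_n(\theta')-f_n(\theta)|\lesssim P\delta\,|f_n(\theta)|,\qquad|m(\theta')-m(\theta)|\lesssim\frac{P\la\delta}{|f_0(\theta)f_0(\theta')|}.
\end{equation}
In particular, if
\begin{equation}\label{open}
\sum_{j=0}^X|f_j|^2\lesssim X\quad\text{on }I_\la,
\end{equation}
then $f_0,\dots,f_X$ are tame and $[m]_\theta+[\omega]_\theta\lesssim\im m(\theta)$.
\end{lemma}

\begin{proof}
Write $f=f(\theta)$ and $z=f(\theta')-f$, and let $y$ be $f$ or $\bar f$. Lemma~\ref{lem:ext} gives $|W_X(y,z)|\lesssim\la\delta$. Since $|\omega(\theta)-\omega(\theta')|\lesssim\la\delta/X$, formula \eqref{Green} implies $|W_n(y,z)|\lesssim P\la\delta$ for $0\le n\le X$. Now \eqref{diff} follows from
\[
z_n=\frac{W_n(\bar f,z)f_n-W_n(f,z)\bar f_n}{2\I\sin\theta},\qquad m(\theta')-m(\theta)=\frac{W_0(f,z)}{f_0(\theta)f_0(\theta')}.
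\]
Under \eqref{open} we have $P\lesssim1$ and $[\omega]_\theta\lesssim\la/X\lesssim\la|f_0|^{-2}\asymp\im m$, which gives the last claim.
\end{proof}

\begin{lemma}\label{lem:psi}
Suppose $f_0^+$, $f_0^-$, and $D$ are tame. Then for $n>X$ the functions $\psi^\pm_n$ have the form required in Lemma~\ref{lem:osc} with $B_n\lesssim1$. For $0\le n\le X$ we have both
\begin{equation}\label{psib}
\|\psi^\pm_n\|_\theta\lesssim\|f_n\|_\theta\qquad\text{and}\qquad\|\psi^\pm_n\|_\theta\lesssim|\psi_0^\pm(\theta)|\,\|g_n\|_\theta+\|\varphi_n\|_\theta.
\end{equation}
\end{lemma}

\begin{proof}
By \eqref{psi} the functions $\psi_0^\pm$ are tame, which gives the second bound. From $|D|\ge\sin\theta\,(|f_0^+|^{-2}+|f_0^-|^{-2})$ we get $|\psi_0^\pm/f_0|\le2$. Hence \eqref{gphi} and \eqref{psi} express $\psi_n^\pm$ as combinations of $f_n$ and $\bar f_n$ with coefficients bounded in $\|\cdot\|_\theta$. Together with Lemma~\ref{lem:ext} this proves the other claims.
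\end{proof}

If \eqref{open} holds on both half-lines, then $[D]_\theta\lesssim|\im D|$. So $D$ is tame and Lemma~\ref{lem:psi} applies. This is the case for each fixed $\la$, since $X$ is then a fixed number. By Lemma~\ref{lem:osc}, every single $\cK_\la(t)$ is $\mathcal O(t^{-1/3})$. \emph{In what follows we may therefore assume that $\la$ is small.}

\section{Transfer matrices near the edge of the spectrum}\label{sec:transfer}

Given weights $\ell_n\ge1$, we attach to a solution of $(\Delta_Ly)_n=V_ny_n$ the vectors
\[
\mathbf y_n=\binom{\ell_n^{-1/2}y_n}{\ell_n^{1/2}\nabla y_n}.
\]
Define the transfer matrices by $\mathbf y_n=\cT_n\mathbf y_{n-1}$ and $\cT(k,n)=\cT_k\cdots\cT_{n+1}$. They have determinant one, so $|\cT(k,n)^{-1}|=|\cT(k,n)|$. Adding $v_n$ to $V_n$ multiplies $\cT_n$ from the left by $L(\ell_nv_n)$. Unless stated otherwise, $V_n=q_n-\omega$. If $\ell_X\asymp1/\la$, then Lemma~\ref{lem:ext} gives
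\begin{equation}\label{fX}
\|\mathbf f_X\|_\theta\lesssim\la^{1/2},\qquad|f_n|\lesssim(\la\ell_n)^{1/2}|\cT(X,n)|.
\end{equation}
Whenever a norm $\|\cdot\|_\theta$ is taken, the weights are frozen at their values for $\theta$.

We will repeatedly use the following perturbation bound. Suppose $\cT_j=(I+E_j)\cT_j^0$, where $|\cT^0(k,n)|\le C_0\E^{\Phi_k-\Phi_n}$ for all $n\le k$ in some interval. Multiplying out the product we obtain, on that interval,
\begin{equation}\label{pert}
|\cT(k,n)-\cT^0(k,n)|\le C_0\Big(\exp\Big(C_0\sum_{n<j\le k}|E_j|\Big)-1\Big)\E^{\Phi_k-\Phi_n}.
\end{equation}

\begin{lemma}\label{lem:Hille}
Under (A) we have $|f_n|\lesssim(X/(n+1))^{1/6}$ for $0\le n\le X$.
\end{lemma}

\begin{proof}
Take $\ell_n=n+1$, and let $\cT^0$ correspond to $V_n=p_n$. For this equation the pair $(y_n,\nabla y_n+Q_{n+1}y_n)$ is obtained from its predecessor by the matrix $\left(\begin{smallmatrix}1-Q_n&1\\-Q_n^2&1+Q_n\end{smallmatrix}\right)$. With $a_n=nQ_n$ this gives
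\[
L(a_{n+1})\cT_n^0L(-a_n)=I+\frac{A(a_n)}n+\mathcal O(n^{-2}),\qquad A(a)=\begin{pmatrix}-\frac12-a&1\\-a^2&\frac12+a\end{pmatrix}.
\]
Pass from the coordinates $(z_1,z_2)$ to $(z_2-\frac1{36}z_1,\ \frac{49}{36}z_1-z_2)$. Then $A(a)$ becomes
\[
\begin{pmatrix}\frac23-\kappa(1-\tau)&\kappa\tau\\ \kappa(2-\tau)&-\frac23+\kappa(1-\tau)\end{pmatrix},\qquad\kappa=\tfrac7{36}-a,\quad\tau=\tfrac34\big(a+\tfrac5{36}\big).
\]
For $|a|\le\frac7{36}$ we have $0\le\kappa\le\frac7{18}$ and $-\frac1{24}\le\tau\le\frac14$. In each row, add the diagonal entry to the modulus of the other entry. The results are
\[
\tfrac23-\kappa(1-\tau-|\tau|)\le\tfrac23,\qquad-\tfrac23+\kappa(3-2\tau)\le\tfrac{115}{216}<\tfrac23.
\]
So, for the maximum norm in the new coordinates, the $n$-th matrix has norm at most $1+\frac2{3n}+Cn^{-2}$. The factors $L(\pm a_n)$ telescope, and we conclude
\[
|\cT^0(k,n)|\lesssim(\ell_k/\ell_n)^{2/3},\qquad0\le n\le k.
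\]
Since $\sum_{n\le X}\ell_n|r_n-\omega|\lesssim1$, formula \eqref{pert} gives the same bound for $\cT(k,n)$, $k\le X$. Now apply \eqref{fX}.
\end{proof}

\begin{lemma}\label{lem:WKB}
Assume (B) with $c>0$. For $\theta\in I_\la$ there are weights $\ell_n$ and a nondecreasing sequence $\Phi_n$ with $\Phi_0=0$ such that, for $0\le n\le k\le X$,
\begin{gather}
1\le\ell_n\lesssim n+1,\qquad\ell_X\asymp1/\la,\qquad\sum_{j\le X}\ell_j\lesssim X/\la,\label{ell}\\
|\cT(k,n)|\lesssim\E^{\Phi_k-\Phi_n},\qquad|\cT(X,0)|\gtrsim\E^{\Phi_X}.\label{Tb}
\end{gather}
For $\alpha=2$ we can take $\ell_n=n+1$ and $\E^{\Phi_n}=(n+1)^\nu$, where $\nu=\sqrt{c+1/4}$. For $\alpha<2$,
\begin{equation}\label{L4}
\Phi_n\gtrsim n^{1-\alpha/2},\qquad\int_{I_\la}(\la\ell_n)^2d\theta\lesssim\la\log(1/\la).
\end{equation}
\end{lemma}

\begin{proof}
{\it Step i)} Let $\alpha=2$ and $\ell_n=n+1$. Then \eqref{ell} is clear. For $V_n=p_n$ the one-step matrix is $I+A_c/n+\mathcal O(n^{-2})$, where $A_c=\left(\begin{smallmatrix}-1/2&1\\c&1/2\end{smallmatrix}\right)$. Hence
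\begin{equation}\label{Euler}
\cT_n=(I+E_n)(\ell_n/\ell_{n-1})^{A_c},\qquad|E_n|\lesssim n^{-2}+n|r_n|+n\la^2.
\end{equation}
The eigenvalues of $A_c$ are $\pm\nu$, so $|x^{A_c}|\asymp x^\nu$ for $x\ge1$. Thus \eqref{pert} gives the upper bound in \eqref{Tb}.

For the lower bound let $n_1=\lfloor X/R\rfloor$. If the constants $n_0$ and $R$ are large, then $\sum_{n_0<n\le n_1}|E_n|$ is as small as we wish, and \eqref{pert} gives $|\cT(n_1,n_0)|\gtrsim\E^{\Phi_{n_1}-\Phi_{n_0}}$. The increments of $\Phi$ over $[0,n_0]$ and $[n_1,X]$ are bounded, and hence so are $\cT(n_0,0)^{-1}$ and $\cT(X,n_1)^{-1}$. This proves the lower bound.

\smallskip\noindent{\it Step ii)} Let $\alpha<2$ and $V(x)=p(x)-\omega$, so that $|V|\le\frac15$. The zero $x_0$ of $V$ satisfies $x_0\asymp X$, $x_0\le X/2$, and $|dx_0/d\theta|\asymp X/\la$. Put
\[
\ell_*=(X/\la^2)^{1/3},\qquad\ell(x)=|V(x)+V(x)^2/4|^{-1/2}\ge2,\qquad d(x)=\min\{x+1,|x-x_0|\}.
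\]
As $\la\to0$ we have $\ell_*\to\infty$ and $\ell_*/X\to0$. Let $\ell_n=\ell(n)$ if $|n-x_0|\ge\ell_*$, and $\ell_n=\ell_*$ otherwise. On $[0,X+1]$ we have $|V(x)|\asymp p(x)|x-x_0|/X$. Consequently
\begin{equation}\label{ellsize}
\ell_n\asymp\begin{cases}(n+1)^{\alpha/2},&0\le n\le x_0/2,\\ \ell_*^{3/2}(\ell_*+|n-x_0|)^{-1/2},&x_0/2\le n\le X.\end{cases}
\end{equation}
This implies \eqref{ell} and $(\la\ell_n)^2\lesssim1+X/(\ell_*+|n-x_0|)$. Taking $x_0$ as the variable of integration we get the integral bound in \eqref{L4}. Moreover, $|V'|\lesssim|V|/d$ and $|V''|\lesssim|V|/d^2$. So for $|x-x_0|\ge\ell_*/2$
\begin{equation}\label{ellder}
|\ell'|\lesssim\ell/d\lesssim1,\qquad|\ell''|\lesssim\ell/d^2.
\end{equation}

\smallskip\noindent{\it Step iii)} In the zones $n\le x_0-\ell_*$ and $n\ge x_0+\ell_*$ we use a discrete Liouville--Green approximation (cf.\ \cite[Ch.~6]{Ol}). Let $\zeta=1$ in the first zone and $\zeta=\I$ in the second. Define $\phi_j\in(0,\pi/2)$ and $w^\pm_n$ by
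\[
\sinh(\zeta\phi_j)=\frac{\zeta}{\sqrt{\ell(j)\ell(j+1)}},\qquad w_n^\pm=\ell(n)^{1/2}\exp\Big(\pm\zeta\sum_{j<n}\phi_j\Big),
\]
where the sum starts at the left end of the zone. Then
\[
\frac{w^\pm_{n+1}}{w_n^\pm}=\sqrt{\frac{\ell(n+1)}{\ell(n)}+\frac{\zeta^2}{\ell(n)^2}}\pm\frac\zeta{\ell(n)},\qquad
\frac{w^\pm_{n-1}}{w_n^\pm}=\sqrt{\frac{\ell(n-1)}{\ell(n)}+\frac{\zeta^2}{\ell(n)^2}}\mp\frac\zeta{\ell(n)}.
\]
So $w^+$ and $w^-$ solve the same equation $\Delta_Lw=V^0w$, where $2+V_n^0$ is the sum of the two square roots. Since $2\sqrt{1+\zeta^2\ell^{-2}}=2+V$, Taylor's formula and \eqref{ellder} give
\[
V_n^0=V(n)+\mathcal O(d(n)^{-2}).
\]
We also have $W_n(w^-,w^+)=2\zeta$ and $|\nabla w_n^\pm|\lesssim|w^\pm_n|/\ell_n$. After the exponential factors are removed from its columns, the matrix $(\mathbf w_n^+,\mathbf w_n^-)$ is therefore bounded and has determinant of modulus $2$.

Let $\Phi_n$ be the sum of $\phi_j$ over $0\le j\le\min\{n,x_0-\ell_*\}-1$. We have shown that the transfer matrices for $V^0$ satisfy $|\cT^0(k,n)|\asymp\E^{\Phi_k-\Phi_n}$ within each zone. The first bound in \eqref{L4} follows from $\phi_j\asymp1/\ell_j$ and $x_0\asymp X$.

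The true equation differs from the comparison equation by factors $I+E_n$ with $|E_n|\lesssim\ell_n(|r_n|+d(n)^{-2})$. By \eqref{ellsize}, for $n_0\ge1$ and $R\ge1$,
\begin{equation}\label{err}
\sum_{n_0\le n\le X,\ |n-x_0|\ge R\ell_*}|E_n|\lesssim\sum_{n\ge n_0}n|r_n|+n_0^{\alpha/2-1}+R^{-3/2}.
\end{equation}
Hence \eqref{pert} gives the upper bound in \eqref{Tb} within both zones. Between them there are $\mathcal O(\ell_*)$ sites, on which $\ell_n\asymp\ell_*$ and $|V(n)|\lesssim\ell_*^{-2}$. There the transfer matrices of $\Delta_Ly=0$ are bounded and $\sum\ell_n|q_n-\omega|\lesssim1$. So the true transfer matrices are bounded too. Multiplying the three pieces proves the upper bound. The lower bound follows from \eqref{err} as in Step~i), now with $n_1=\lfloor x_0-R\ell_*\rfloor$.
\end{proof}

\begin{lemma}\label{lem:attr}
Assume (B) with $c\le0$. Then $|f_n|\lesssim1$ for all $n\ge0$.
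\end{lemma}

\begin{proof}
By Lemma~\ref{lem:ext} we may take $n\le X$. Let $\alpha=2$. Then \eqref{Euler} still holds, and now $|x^{A_c}|\lesssim x^{1/2}$ for $x\ge1$. So \eqref{pert} and \eqref{fX} give the claim. This covers $c=0$ for every $\alpha$, since $f_n$, $n\ge0$, depends only on $q_1,q_2,\dots$.

If $\alpha<2$ and $c<0$, then $V=p-\omega$ is negative and $|V(x)|\asymp(x+1)^{-\alpha}$ on $[0,X+1]$. Thus \eqref{ellder} holds with $d(x)=x+1$. Step~iii) above applies on all of $[0,X]$, with $\zeta=\I$ and $\ell_n=\ell(n)\asymp(n+1)^{\alpha/2}\lesssim1/\la$. It gives $|\cT(X,n)|\lesssim1$, and \eqref{fX} finishes the proof.
\end{proof}

\section{Dispersive decay for rough potentials}\label{sec:A}

\begin{theorem}\label{thmA}
Let $q$ satisfy (A). Then
\[
\|\E^{-\I tH}P_c\|_{\ell^1\to\ell^\infty}=\mathcal O(t^{-1/3}),\quad t\to\infty.
\]
\end{theorem}

\begin{proof}
Here $X\asymp1/\la$. By Lemma~\ref{lem:Hille}, condition \eqref{open} holds on both half-lines. Hence $f_0^\pm$ and $D$ are tame, and $\|f_n^\pm\|_\theta\lesssim\la^{-1/6}$ for $0\le\pm n\le X$. Lemma~\ref{lem:psi} gives \eqref{blam} with $b_\la=\la^{-1/6}$. By \eqref{piece} the small values of $\la$ contribute at most a constant times
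\begin{equation}\label{sum}
\sum_{\la\le t^{-1/2}}\la^{2/3}+t^{-1/2}\sum_{\la>t^{-1/2}}\la^{-1/3}\lesssim t^{-1/3}.\qedhere
\end{equation}
\end{proof}

\begin{remark}\label{rem:ex}
If $\sum_{|n|\ge N}|q_n|=o(1/N)$, then (A) holds with $p=q$. Under \eqref{pointwise} take $p_n=q_n|n|/(|n|+1)$ and use $\sum_{n\ge N}\frac1{n(n+1)}=\frac1N$.

Next let $q_n=\epsilon_nv_n$, where the $\epsilon_n$ are independent symmetric signs and $v_n=\mathcal O(|n|^{-3/2-\varepsilon})$ is a fixed real sequence. The Salem--Zygmund inequality \cite[Ch.~6]{Ka} gives
\[
\sup_\xi\Big|\sum_{N\le n<2N}q_{\pm n}\E^{\I n\xi}\Big|\lesssim N^{-1-\varepsilon}\sqrt{\log N}
\]
outside an event of probability $\mathcal O(N^{-2})$. By the Borel--Cantelli lemma, both sums in \eqref{condA} with $p=q$ are almost surely $o(1/N)$.
\end{remark}

\section{Dispersive decay for power-like potentials}\label{sec:B}

In this section we assume (B). A repulsive tail can violate \eqref{open}, so we need finer information on $m$. For $c>0$ set
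\[
\gamma=\begin{cases}\sqrt{c+1/4}-1/2,&\alpha=2,\\1,&\alpha<2,\end{cases}\qquad
\rho_\gamma=\begin{cases}\la^{1+2\gamma},&\gamma<1/2,\\ \la^2\log(1/\la),&\gamma=1/2,\\ \la^2,&\gamma>1/2.\end{cases}
\]
Note that $\gamma>0$ and $\la^{1+2\gamma}\lesssim\rho_\gamma\asymp\la^2\sum_{n=1}^Xn^{-2\gamma}$.

\begin{lemma}\label{lem:rep}
Let $c>0$. The equation $Hu=0$ has a real solution $u\ne0$ with $u_n\to0$ as $n\to+\infty$, and every solution bounded for $n\ge0$ is a multiple of $u$. Suppose $u_0=1$. Then the following hold for small $\la$.
\begin{itemize}
\item[(i)] $f_0$ is tame and $|f_0|\gtrsim\la^{-\gamma}$. If $\alpha=2$, then $|f_0|\asymp\la^{-\gamma}$.
\item[(ii)] $\|g_n\|_\theta\lesssim(n+1)^{-\gamma}$ and $\|\varphi_n\|_\theta\lesssim(\la\ell_n)^{1/2}$ for $0\le n\le X$.
\item[(iii)] $\|m-u_1\|_\theta\lesssim\rho_\gamma$. Moreover, $\im m\gtrsim\rho_\gamma$ if $\gamma<1/2$, and $\re m-u_1\gtrsim\rho_\gamma$ if $\gamma\ge1/2$.
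\end{itemize}
\end{lemma}

\begin{proof}
{\it Step i)} Take $\ell_n$ and $\Phi_n$ from Lemma~\ref{lem:WKB} for the given $\theta$. By \eqref{ell},
\[
\sum_{n\le X}\ell_n|\omega(\theta')-\omega(\theta)|\lesssim X|\theta'-\theta|.
\]
So \eqref{pert} and \eqref{Tb} give $\|\cT(k,n)\|_\theta\lesssim\E^{\Phi_k-\Phi_n}$. The inverse is the adjugate matrix and obeys the same bound. Using \eqref{fX} we get
\begin{equation}\label{fs}
\|\mathbf f_n\|_\theta\lesssim\la^{1/2}\E^{\Phi_X-\Phi_n},\qquad\|\mathbf s_n\|_\theta\lesssim\E^{\Phi_n}.
\end{equation}
The matrix $\la^{-1/2}(\mathbf f_X,\overline{\mathbf f_X})$ is bounded and its determinant has modulus $2\la^{-1}\sin\theta$, so its inverse is bounded. As $\cT(X,0)$ is real,
\begin{equation}\label{f0}
|\mathbf f_0|\asymp\la^{1/2}|\cT(X,0)^{-1}|\asymp\la^{1/2}\E^{\Phi_X}.
\end{equation}
By Lemma~\ref{lem:WKB}, both $\ell_n^{1/2}\E^{-\Phi_n}$ and $(n+1)\ell_n^{-1/2}\E^{-\Phi_n}$ are $\mathcal O((n+1)^{-\gamma})$. Therefore
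\begin{equation}\label{decay}
\|f_n\|_\theta+(n+1)|\nabla f_n|\lesssim(n+1)^{-\gamma}(|f_0|+|f_1|),\qquad0\le n\le X.
\end{equation}

It follows that $f/(|f_0|+|f_1|)$ has pointwise limit points along every sequence $\theta\to0$. Each of them is a nonzero solution of $Hu=0$ with
\begin{equation}\label{udecay}
|u_n|+(n+1)|\nabla u_n|\lesssim(n+1)^{-\gamma},\qquad n\ge0.
\end{equation}
The Wronskian of $u$ with a solution bounded for $n\ge0$ tends to zero, so such a solution is a multiple of $u$. This applies to $\re u$ and $\im u$, so $u$ can be taken real.

Now let $u_0=1$. All limit points are multiples of $u$. Hence $|f_0|\asymp|f_0|+|f_1|\asymp|\mathbf f_0|$ for small $\theta$, and $g_n\to u_n$ as $\theta\to0$. Claims (i) and (ii) follow from \eqref{fs}--\eqref{decay} and \eqref{gphi}.

\smallskip\noindent{\it Step ii)} By \eqref{diff}, (i), and (ii),
\[
[m]_\theta\lesssim\la^{1+2\gamma}+\frac\la X\sum_{n=1}^Xn^{-2\gamma}\lesssim\rho_\gamma.
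\]
Formulas \eqref{Green}, \eqref{decay}, and \eqref{udecay} give
\begin{equation}\label{Wug}
W_n(u,g)=\omega\sum_{n<j\le X}u_jg_j+\mathcal O(X^{-1-2\gamma}),\qquad0\le n\le X.
\end{equation}
Since $W_0(u,g)=m-u_1$, the first bound in (iii) follows. If $\gamma<1/2$, then $\alpha=2$, and $\im m\asymp\la^{1+2\gamma}$ by (i). If $\gamma>1/2$, dominated convergence in \eqref{Wug} gives
\[
m-u_1=\omega\Big(\sum_{j\ge1}u_j^2+o(1)\Big).
\]
This proves (iii) for $\gamma\ne1/2$.

\smallskip\noindent{\it Step iii)} Let $\gamma=1/2$, that is, $\alpha=2$ and $c=3/4$. Let $s^0$ be the solution $s$ at $\omega=0$. Letting $\theta\to0$ in \eqref{fs} gives $|s_n^0|\lesssim n^{3/2}$. Since $W_n(u,s^0)=1$,
\[
g_n=W_n(g,s^0)\,u_n+W_n(u,g)\,s_n^0.
\]
Here $W_n(g,s^0)=1+\mathcal O(\la^2n^2)$ by \eqref{Green}, and $|W_n(u,g)|\lesssim\la^2\log(2X/n)$ by \eqref{Wug}. Thus $|u_n(g_n-u_n)|\lesssim\la^2n\log(2X/n)$ for $1\le n\le X$, and
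\[
m-u_1=\omega\Big(\sum_{j=1}^Xu_j^2+\mathcal O(1)\Big).
\]
It remains to show that $|u_n|\asymp n^{-1/2}$ for large $n$. For $w_n=n^{-1/2}$, the sequence $\tilde r=q-(\Delta_Lw)/w$ has a finite first moment on $n\ge2$. The Volterra equation
\[
h_n=1+\sum_{k>n}\Big(\sum_{j=n}^{k-1}\frac{w_k^2}{w_jw_{j+1}}\Big)\tilde r_kh_k
\]
has kernel bounded by $k|\tilde r_k|$. So it has a solution with $h_n\to1$. The product $wh$ solves $Hy=0$ for large $n$ and tends to zero. Hence it is a multiple of $u$ there.
\end{proof}

\begin{theorem}\label{thmB}
Let $q$ satisfy (B).
\begin{itemize}
\item[(i)] If $q$ is not exceptional, then $\|\E^{-\I tH}P_c\|_{\ell^1\to\ell^\infty}=\mathcal O(t^{-1/3})$ as $t\to\infty$.
\item[(ii)] If $q$ is exceptional and $\eta$ is given by \eqref{slow}, then for large $t$
\[
\|\E^{-\I tH}P_c\|_{\ell^1\to\ell^\infty}\lesssim\eta(t)\lesssim\frac1t\int_0^t\|\E^{-\I\tau H}P_c\|_{\ell^1\to\ell^\infty}\,d\tau.
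\]
In particular, \eqref{main} fails.
\end{itemize}
\end{theorem}

\begin{proof}
We estimate the contribution of the edge $0$. That of the edge $4$ is obtained by replacing $q$ with $-q$.

For each side with $c_\pm>0$ let $u^\pm$ and $\gamma_\pm$ be as in Lemma~\ref{lem:rep}. Where $|q_n|<2$, a nonzero solution of $Hu=0$ vanishes at most once among three consecutive sites. So there is a site at which none of the $u^\pm$ vanishes. Translations preserve (B), and we may assume $u_0^\pm=1$. On a side with $c_\pm\le0$, condition \eqref{open} holds by Lemma~\ref{lem:attr}. In either case $f_0^\pm$ is tame.

\smallskip\noindent{\it Step i)} We show that $D$ is tame and estimate $\Psi=|\psi_0^+|^2+|\psi_0^-|^2$ by means of \eqref{density}. There are three cases.

(a) Let $\min\{c_+,c_-\}\le0$. Then $|\im D|\gtrsim\la$ by \eqref{mD} and Lemma~\ref{lem:attr}. Lemmas~\ref{lem:W} and \ref{lem:rep}(iii) give $[D]_\theta\lesssim|\im D|+\la$. So $D$ is tame and $\Psi\lesssim1$.

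(b) Let $c_\pm>0$, and suppose $0$ is not a resonance. By Lemma~\ref{lem:rep} this means that
\[
D_0:=2+q_0-u_1^+-u_{-1}^-\ne0.
\]
Since $\|D-D_0\|_\theta\to0$ as $\la\to0$, again $D$ is tame and $\Psi\lesssim1$.

(c) Let $c_\pm>0$ and $D_0=0$, and put $\gamma=\min\{\gamma_+,\gamma_-\}$. Now
\[
-D=\omega+(m_+-u_1^+)+(m_--u_{-1}^-),
\]
and Lemma~\ref{lem:rep}(iii) gives $\|D\|_\theta\lesssim\rho_\gamma$. It also gives $|D|\gtrsim\rho_\gamma$: take imaginary parts if $\gamma<1/2$ and real parts if $\gamma\ge1/2$. So $D$ is tame. By Lemma~\ref{lem:rep}(i) we have $\Psi\lesssim\la^{2+2\gamma}\rho_\gamma^{-2}$, and this bound is two-sided if $\alpha=2$. For $\alpha<2$ it reads $\Psi\lesssim1$. For $\alpha=2$ we obtain, with $\beta=|\gamma-\frac12|=|1-\sqrt{c_0+1/4}|$,
\begin{equation}\label{Psi}
\Psi\asymp\la^{2\beta-1}\quad\text{if }\beta>0,\qquad\Psi\asymp\la^{-1}\log^{-2}(1/\la)\quad\text{if }\beta=0.
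\end{equation}
Observe that $\beta<\frac13$ exactly when $\frac7{36}<c_0<\frac{55}{36}$.

\smallskip\noindent{\it Step ii)} We apply Lemma~\ref{lem:psi}. On a side with $c_\pm\le0$, the first bound in \eqref{psib} and Lemmas~\ref{lem:W} and \ref{lem:attr} give $B_n\lesssim1$. On a side with $c_\pm>0$, the second bound and Lemma~\ref{lem:rep}(ii) give $B_n^2\lesssim\Psi+\la\ell_{|n|}$ for $|n|\le X$.

If $\alpha<2$, then \eqref{L4} shows that \eqref{blam} holds with $b_\la^4=\log(1/\la)$. By \eqref{piece} the small $\la$ contribute at most a constant times
\[
\sum_\la\sqrt{\log(1/\la)}\,\min\{\la,\ t^{-1/2}\la^{1/2-1/\alpha}\}\lesssim t^{-\alpha/(\alpha+2)}\sqrt{\log t}.
\]
This is $\mathcal O(t^{-1/3})$ because $\alpha>1$.

If $\alpha=2$, then $\la X\asymp1$, and we can take $b_\la^2=1+\sup_{I_\la}\Psi$. Unless we are in case (c) with $\beta<\frac13$, we have $b_\la^2\lesssim\la^{-1/3}$, and \eqref{sum} applies. In the remaining case \eqref{Psi} gives
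\[
\sum_\la b_\la^2\min\{\la,t^{-1/2}\}\lesssim\eta(t).
\]
This case occurs for $q$ or $-q$ precisely when $q$ is exceptional. We have proved (i) and the upper bound in (ii).

\smallskip\noindent{\it Step iii)} Let $q$ be exceptional, say with $c_\pm>0$. By \eqref{kernel},
\[
\frac1t\int_{-t}^t\Big(1-\frac{|\tau|}t\Big)[\E^{-\I\tau H}P_c]_{0,0}\,d\tau=\frac1{2\pi}\int_0^\pi\Big(\frac{\sin(t\omega/2)}{t\omega/2}\Big)^2\Psi\,d\theta\gtrsim\int_0^{t^{-1/2}}\Psi\,d\theta.
\]
The last integral is comparable to $\eta(t)$ by \eqref{Psi}. Since the modulus of $[\E^{-\I\tau H}P_c]_{0,0}$ is even in $\tau$, the lower bound in (ii) follows.
\end{proof}

\begin{corollary}\label{cor:sharp}
If $\frac7{36}$ is replaced by any larger number, then neither (A) nor \eqref{pointwise} implies \eqref{main}. There is a potential $q\in\bigcap_{\sigma<1}\ell^1_\sigma$ for which $\|\E^{-\I tH}P_c\|_{\ell^1\to\ell^\infty}$ is not $\mathcal O(t^{-\varepsilon})$ for any $\varepsilon>0$.
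\end{corollary}

\begin{proof}
Let $u_n=(1+n^2)^{-\gamma/2}$ and $q_n=(\Delta_Lu)_n/u_n=\gamma(\gamma+1)n^{-2}+\mathcal O(n^{-4})$. Then $Hu=0$, so $q$ is exceptional for $\frac16<\gamma<\frac56$. Take $\gamma$ close to $\frac16$ for the first claim and $\gamma=\frac12$ for the second.
\end{proof}

\section{Klein--Gordon equation}\label{sec:KG}

On the range of $P_c$ put $G=\sqrt{H+\mu^2}$. There the propagator of \eqref{KG}, acting on $(u,\dot u)$, has the entries $\cos tG$, $G^{-1}\sin tG$, and $-G\sin tG$. The next theorem therefore extends the $\ell^1\to\ell^\infty$ bound of \cite[Sect.~7.2]{EKT}.

\begin{theorem}
Let $\mu>0$. Suppose that $q$ satisfies (A), or satisfies (B) and is not exceptional. Then
\[
\|G^j\E^{\pm\I tG}P_c\|_{\ell^1\to\ell^\infty}=\mathcal O(t^{-1/3}),\quad t\to\infty,\qquad j=-1,0,1.
\]
\end{theorem}

\begin{proof}
The kernel is \eqref{kernel} with $\E^{-\I t\omega}$ replaced by $\Omega^j\E^{\pm\I t\Omega}$, where $\Omega(\theta)=\sqrt{\omega(\theta)+\mu^2}$. The smooth factor $\Omega^j$ is bounded in $\|\cdot\|_\theta$. The phase entered our upper bounds only through \eqref{phase}. So it suffices to verify \eqref{phase} for $\Omega(\theta)$ and $\Omega(\pi-\theta)$. Differentiating $\Omega^2$ gives
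\[
\Omega\Omega'=\sin\theta,\qquad(\Omega')^2+\Omega\Omega''=\cos\theta,\qquad3\Omega'\Omega''+\Omega\Omega'''=-\sin\theta.
\]
The first two identities show that $\Omega''\ne0$ at $0$ and $\pi$. The third shows that $\Omega''$ and $\Omega'''$ have no common zero in $(0,\pi)$.
\end{proof}

\end{document}
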